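\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Stability of parallel shock layers of arbitrary amplitude\\ in isentropic magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barker, Humpherys, and Zumbrun gave numerical evidence that all parallel shock layers of one-dimensional isentropic magnetohydrodynamics are stable. We prove Evans stability, for every amplitude and every $\gamma\ge1$, whenever the pair formed by the upstream Alfv\'en number and the magnetic Prandtl number lies outside one fixed compact set. This includes the simultaneous limits in which they conjectured stability. We also prove that every fast shock is stable, give explicit criteria for intermediate and slow shocks, and show for all parameters that the Evans function has no zero in $[0,\infty)$. No numerical computation is used. Oscillatory instability of an intermediate or slow shock inside the compact set is not excluded.
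\end{abstract}

\section{Introduction}

In this paper we prove stability of parallel magnetohydrodynamic (MHD) shock layers of arbitrary amplitude, with positive viscosity and magnetic diffusivity. The problem was studied by Barker, Humpherys, and Zumbrun \cite{BHZ}, whose computations indicate that every such layer is stable. For positive diffusivity, their proofs treat various limits with the amplitude bounded. In the strong shock limit they reduce stability to nonvanishing of a limiting Evans function, which they check numerically. We treat all amplitudes at once, outside a compact set of the two remaining parameters. We do not obtain the whole parameter range; Section \ref{s:disc} describes what is left.

\subsection{Equations and shock profiles}

In the rescaled Lagrangian coordinates of \cite{BHZ}, which move with the shock, the equations are
\begin{equation}\label{mhd}
\begin{aligned}
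v_t+v_x-u_{1x}&=0,\\
u_{1t}+u_{1x}+\big(p(v)+|\tilde B|^2/2\mu_0\big)_x&=(2\mu+\eta)(u_{1x}/v)_x,\\
\tilde u_t+\tilde u_x-(B_1^*/\mu_0)\tilde B_x&=\mu(\tilde u_x/v)_x,\\
(v\tilde B)_t+(v\tilde B)_x-B_1^*\tilde u_x&=(\sigma\mu_0)^{-1}(\tilde B_x/v)_x .
\end{aligned}
\end{equation}
Here $v$ is the specific volume, $(u_1,\tilde u)$ the velocity, $(B_1^*,\tilde B)$ the magnetic field, and $p(v)=p_0v^{-\gamma}$ with $\gamma\ge1$. As in \cite{BHZ}, $\mu=1$ and $\eta=-2/3$.

A parallel shock layer is a steady solution with $\tilde u=\tilde B=0$. Its specific volume, denoted from now on by $v$, decreases from $1$ to $v_+\in(0,1)$ and solves
\begin{equation}\label{prof}
\tfrac43v_x=v\big(v-1+p_0(v^{-\gamma}-1)\big),\qquad p_0=\frac{1-v_+}{v_+^{-\gamma}-1}.
\end{equation}
The magnetic constants enter the stability problem only through
\[
b:=B_1^*/\sqrt{\mu_0},\qquad \nu:=1/(\sigma\mu_0),
\]
the reciprocals of the upstream Alfv\'en number and of the magnetic Prandtl number. The shock is fast for $b^2<v_+$, intermediate (overcompressive) for $v_+<b^2<1$, and slow for $b>1$. We assume $b>0$; the case $b=0$ is \cite[Proposition B.1]{BHZ}.

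\subsection{The reduced eigenvalue equations}

The integrated eigenvalue problem splits into a gas-dynamical part and two copies of a transverse part. Put $\rho=1/v$, and let a prime denote differentiation in the Eulerian variable $y$, where $dy=v\,dx$. With $W=\int\tilde u_j\,dx$ and $A=\mu_0^{-1/2}\int v\tilde B_j\,dx$, the transverse part is
\begin{equation}\label{ev}
W'=\rho w,\qquad w'=\lambda W+w-bB,\qquad A'=B,\qquad \nu B'=\lambda A+vB-bw .
\end{equation}
For $\Re\lambda\ge0$, $\lambda\ne0$, the solutions decaying at $\pm\infty$ form planes $\cE^\pm(\lambda)$, which extend continuously to $\lambda=0$. Let $D$ be the regularized Evans function of \cite[Section 2]{BHZ}. It vanishes exactly when the two planes intersect nontrivially. It is analytic for $\Re\lambda>0$ and continuous in $(\lambda,b,\nu,v_+)$ for $\Re\lambda\ge0$.

The shock is \emph{Evans stable} if neither $D$ nor the gas-dynamical Evans function vanishes on $\Re\lambda\ge0$. The latter never does, by an argument of He and Huang \cite{HH} recalled in Appendix \ref{s:gas}. So only $D$ is in question.

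\subsection{Analytical stability results}

Throughout, $\gamma\ge1$ is arbitrary. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that the shock is Evans stable, for every $v_+\in(0,1)$, whenever
\[
(b,\nu)\notin[1/K,8]\times[1/K,K].
\]
\end{theorem}

The proof is completed in Section \ref{s:end}. The next three results apply inside the rectangle as well.

\begin{theorem}[Fast shocks]\label{fast}
If $b^2\le v_+$, the shock is Evans stable for every $\nu>0$.
\end{theorem}

\begin{theorem}[Explicit criteria]\label{expl}
The shock is Evans stable under each of the following conditions:
\begin{enumerate}
\item[(i)] $b^2+\dfrac{49(1-v_+)^2}{144\,\nu}<1+v_+$;
\item[(ii)] $b\ge8$, or $b\ge\dfrac{(1+\nu)(2+7\nu)}{4\sqrt\nu\,(1+2\nu)}$;
\item[(iii)] $v_+\ge9/10$, or $\nu\le v_+^3/96$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Real frequencies]\label{real}
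For all parameter values, $D(\lambda)\ne0$ for $\lambda\in[0,\infty)$.
\end{theorem}

Theorem \ref{real} is proved in Section \ref{s:evans}, and Theorems \ref{fast} and \ref{expl} in Section \ref{s:energy}.

Stability was conjectured in \cite[Remark 1.18]{BHZ} at the ``corner points'' $B_1^*\to\infty$ with $\sigma\to0$, and $\sigma\mu_0\to\infty$ with $v_+\to0$ or $\mu_0\to0$. In the first limit $b\to\infty$ (for bounded $\mu_0$), and in the others $\nu\to0$. Hence Theorem \ref{main} gives the following.

\begin{corollary}
The conjecture of \cite[Remark 1.18]{BHZ} holds.
\end{corollary}

These results have the usual nonlinear consequence \cite{MaZ,Ra}, recorded in \cite[Proposition 1.3]{BHZ}. Suppose that the shock is Evans stable and that the acoustic and Alfv\'en characteristic speeds at each endstate are distinct and nonzero. Then a perturbation that is small in $L^1\cap H^3$, with small first moment, remains small. The solution approaches the family of nearby profiles in $L^p$ at rate $(1+t)^{-\frac12(1-1/p)}$. No zero-mass condition is needed.

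\subsection{Discussion and open problems}\label{s:disc}

For $\nu=0$, stability follows from a single energy estimate \cite[Theorem 1.7]{BHZ}. For $\nu>0$, Freist\"uhler and Trakhinin \cite{FT} obtained spectral stability when $b<2$ and $\mu/(2\mu+\eta)$ is small; here this ratio is $3/4$. Ding and Yin \cite{DY} proved nonlinear stability under restrictions on the strength and speed of the shock. The condition $D(0)\neq0$ for intermediate and slow shocks was obtained for generic parameters in \cite[Proposition 1.4]{BHZ}. In the absence of a magnetic field, Humpherys \cite{Hu} has recently given an analytical proof of spectral stability for strong heat-conducting shocks.

A preprint of Sahu and Raja Sekhar \cite{SR} asserts stability under zero-mass perturbations for all parameters, using the same transverse multipliers as for $\nu=0$. Its basic identity, (42) in the proof of Lemma 4.5, omits a term. In our variables the resistive contribution is $\nu\int A'(\rho A)'\,dy$, of which only $\nu\int\rho(A')^2dy$ is retained. The omission matters: for $A=\sqrt v\,g$,
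\[
\int A'(\rho A)'\,dy=\int\big((g')^2-\tfrac14(v'/v)^2g^2\big)\,dy ,
\]
which is negative for a sufficiently wide cutoff $g$. Thus the energy used there can increase, for every shock and every $\nu>0$, and the argument does not establish the assertion. This term is the main obstacle in what follows.

Our proof for fast shocks uses an exponentially weighted integrated estimate, in the tradition of \cite{Sa,Go}. The proof for real frequencies uses total positivity \cite{Sc}. Both need only that $v$ decreases and converges exponentially. They therefore apply to \eqref{ev} for other pressure laws and viscosity ratios, and for monotone nonisentropic profiles. Strong shocks with $b$ or $\nu$ small are handled by a comparison principle for $|w+bA|$ and $|bA|$, based on Kato's inequality \cite{Ka}.

Stability for all parameters remains open. A counterexample would have $(b,\nu)$ in the rectangle of Theorem \ref{main}, $v_+<\min(b^2,9/10)$, and a pair of nonreal eigenvalues. For $\nu=1$, for example, Theorem \ref{expl} leaves only $0.81<b<1.5$. The constant $K$ comes from an argument by contradiction, and we have not estimated it.

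\section{The Evans function and its properties}\label{s:evans}

\subsection{The profile}

Since $(\rho^\gamma-1)/(\rho-1)$ is nondecreasing in $\rho$, we have $0\le p_0(\rho^\gamma-1)\le v_+(\rho-1)$. So \eqref{prof} gives
\begin{equation}\label{vb}
\tfrac34(1-v)(1-v_+/v)\le -v'\le\tfrac34(1-v).
\end{equation}
Our estimates use nothing else about the profile, and so are uniform in $\gamma$.

\subsection{Limiting subspaces}

Freeze $v=v_0$ in \eqref{ev}. The exponents $\kappa$ of the modes $e^{\kappa y}$ solve
\begin{equation}\label{char}
(\lambda+v_0\kappa-v_0\kappa^2)(\lambda+v_0\kappa-\nu\kappa^2)=b^2v_0\kappa^2 .
\end{equation}
With $X:=\lambda/\kappa$, the eigenvector is
\begin{equation}\label{evec}
(W,A)=(b,\;X+v_0-v_0\kappa),\qquad (w,B)=\kappa(v_0W,A).
\end{equation}
We call a root unstable if $\Re\kappa>0$ and stable if $\Re\kappa<0$.

\begin{lemma}\label{roots}
(i) If $\lambda=i\tau$ with $\tau>0$, two roots lie in the open first quadrant and two in the open third quadrant. In particular $X$ lies in the same quadrant as $\kappa$.

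(ii) If $v_0=1$, $b<1$, and $\Re\lambda\ge0$, every unstable root has $\Re\kappa\ge\zeta_-:=(1-b^2)/(1+\nu)$.

(iii) For $\lambda\ne0$ and a root $\kappa$, put
\[
f=\frac{bv_0}{X+v_0-v_0\kappa}=\frac{X+v_0-\nu\kappa}{b},\qquad
\ell_\kappa=f(w+XW)+\nu B+XA .
\]
Along any solution of \eqref{ev},
\begin{equation}\label{test}
\ell_\kappa'-\kappa\ell_\kappa=fX(\rho-1/v_0)w+(v-v_0)B .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{char} says that $\lambda+\kappa S-\kappa^2\Delta$ has a null vector $V$, where
\[
S=\begin{pmatrix}v_0&-b\sqrt{v_0}\\-b\sqrt{v_0}&v_0\end{pmatrix},\qquad \Delta=\operatorname{diag}(v_0,\nu).
\]
For $\lambda=i\tau$, pairing with $V$ shows that $\kappa$ is neither real nor imaginary. As $\tau\to\infty$ the roots are asymptotic to $\pm\sqrt{\lambda/v_0}$ and $\pm\sqrt{\lambda/\nu}$. This proves (i).

In (ii), the real part of the pairing gives $V^*SV\le(\Re\kappa)V^*\Delta V$. On the other hand $S-\zeta_-\Delta$ has positive diagonal entries and determinant $\nu\zeta_-^2>0$. Part (iii) follows by differentiation.
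\end{proof}

Now let $\lambda\downarrow0$. The nonzero limits of the roots solve $(1-\kappa)(v_0-\nu\kappa)=b^2$, and their eigenvectors satisfy
\begin{equation}\label{sign}
bB=(1-\kappa)w .
\end{equation}
One solution of this quadratic exceeds $1$, and the other has the sign of $v_0-b^2$. A root tending to zero has $X\to-v_0\pm b\sqrt{v_0}$, so its eigenvector tends to the direction $(W,A)=(1,\pm\sqrt{v_0})$, $w=B=0$. For $\lambda>0$, $\Re X$ and $\Re\kappa$ have the same sign. The conjugation lemma \cite[Lemma 2.9]{BHZ} therefore gives the following description.
\begin{itemize}
\item On $\cE^-(0)$, $(w,B)$ decays exponentially at $-\infty$. The limit of $(W,A)$ is zero if $b<1$, and a multiple of $(1,1)$ if $b\ge1$.
\item If $b^2\le v_+$, then $\cE^+(0)$ consists of the constant solutions, which have $w=B=0$. Otherwise $(w,B)$ decays exponentially at $+\infty$ and $(W,A)$ tends to a multiple of $(1,-\sqrt{v_+})$.
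\end{itemize}

\subsection{Real frequencies}

\begin{proof}[Proof of Theorem \ref{real}]
Let $\lambda>0$. In the variables $(W,w,-B,-A)$, the matrix of \eqref{ev} is tridiagonal with positive entries next to the diagonal. The induced matrix on $\Lambda^2\mathbb R^4$ is then irreducible with nonnegative off-diagonal entries, so its flow preserves positive vectors. At either endstate its dominant eigenvalue is the sum of the two unstable roots. By the Perron--Frobenius theorem, $\cE^-$ is represented by a positive solution of the induced system. Likewise, exterior multiplication by $\cE^+$ is represented, up to a nonzero factor, by a positive solution of its adjoint. Their pairing is positive, so $D(\lambda)\ne0$.

Let $\lambda=0$, and take a real solution lying in both planes. If $w=B=0$, it is constant, and the description above shows that it is zero. Otherwise $b^2>v_+$, and by \eqref{sign} we may assume $w,B>0$ near $+\infty$. The system for $(w,B)$ preserves positivity as $y$ decreases, so $w,B>0$ everywhere. If $b\ge1$, this contradicts \eqref{sign} at $-\infty$, where the only decaying mode has $\kappa>1$. If $b<1$, then $W$ and $A$ increase from zero, so they cannot tend to a multiple of $(1,-\sqrt{v_+})$.
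\end{proof}

\begin{lemma}\label{homot}
Suppose that no $i\tau$ with $\tau>0$ is an eigenvalue of \eqref{ev} along a path of parameters $(b,\nu,v_+)$. If one endpoint is Evans stable, so is the other.
\end{lemma}

\begin{proof}
By conjugation symmetry and Theorem \ref{real}, $D$ has no imaginary zero along the path. Its zeros in $\Re\lambda\ge0$ are locally uniformly bounded \cite[Theorem 1.9]{BHZ}. Hence their number is constant.
\end{proof}

\section{Energy estimates}\label{s:energy}

A solution of \eqref{ev} with $\lambda\ne0$ vanishes identically if $A$ vanishes on an interval. In particular, an eigenfunction has $B\not\equiv0$.

\subsection{Fast shocks}

\begin{proof}[Proof of Theorem \ref{fast}]
By Theorem \ref{real} it suffices to exclude an eigenfunction with $\Re\lambda\ge0$, $\lambda\ne0$. With $P=bW$, the equations read
\[
(vP')'=\lambda P+vP'-b^2A',\qquad \nu A''=\lambda A+vA'-vP' .
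\]
Define $\zeta=(v-b^2)/(v+\nu)>0$ and
\[
Q=\Re(vP'\bar P+\nu A'\bar A)-\tfrac12(b^2+\nu\zeta)|P-A|^2-\tfrac12v\zeta|A|^2 .
\]
Using $v-b^2=v\zeta+\nu\zeta$, we find
\begin{align*}
Q'-\zeta Q={}&\Re\lambda\,(|P|^2+|A|^2)+v\big|P'-\tfrac\zeta2A\big|^2+\nu\big|A'+\tfrac\zeta2(P-A)\big|^2\\
&+\tfrac14\big(v\zeta^2-2(v\zeta)'\big)|A|^2+\tfrac14\big(2b^2\zeta+\nu\zeta^2-2\nu\zeta'\big)|P-A|^2 .
\end{align*}
Both $\zeta$ and $v\zeta$ decrease in $y$, so every term on the right is nonnegative. By Lemma \ref{roots}(ii), $Q\exp(-\int_0^y\zeta)\to0$ at $-\infty$. Thus $Q\ge0$, and hence $Q'\ge0$. Since $Q\to0$ at $+\infty$, we get $Q\equiv0$ and then $A\equiv0$.
\end{proof}

\subsection{Identities on the imaginary axis}

From now on $(W,w,A,B)$ is an eigenfunction with $\lambda=i\tau$, $\tau>0$. Write $\delta=1-v_+$, let $\|\cdot\|$ be the norm of $L^2(dy)$, and put
\[
[g]^2=\int|v'||g|^2,\qquad \cD_0=\|w\|^2+\nu\|B\|^2,\qquad \cD_1=\|w'\|^2+\nu\|B'\|^2 .
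\]
Note that $[g]^2\le\delta\sup|g|^2\le\delta\|g\|\|g'\|$. Define
\begin{align*}
E_0&=\Re(vw\bar W+\nu B\bar A+bvW\bar A)-\tfrac12v^2|W|^2-\tfrac12v|A|^2,\\
E_1&=\Re(\lambda W\bar w+\lambda A\bar B-bw\bar B)+\tfrac12|w|^2+\tfrac12v|B|^2,\\
H&=\Re(vw'\bar B+\nu B'\bar w-vw\bar B)+\tfrac b2(|w|^2+v|B|^2).
\end{align*}
These are the fluxes of an integrated energy, of the energy, and of the cross helicity. Differentiation gives
\begin{align}
E_0'&=|w|^2+\nu|B|^2+|v'|\big(v|W|^2+\tfrac12|A|^2-b\Re W\bar A-\Re w\bar W\big),\label{E0}\\
E_1'&=|w'|^2+\nu|B'|^2-\tfrac12|v'||B|^2,\label{E1}\\
H'&=(v+\nu)\Re w'\bar B'-|v'|\big(\Re w'\bar B+\tfrac b2|B|^2\big).\label{H}
\end{align}
By \eqref{E1}, $\cD_1=\frac12[B]^2\le\frac\delta2\|B\|\|B'\|$. Consequently
\begin{equation}\label{smooth}
\|B'\|\le\frac{\delta\|B\|}{2\nu},\quad \|w'\|\le\frac{\delta\|B\|}{4\sqrt\nu},\quad
[B]^2\le\frac{\delta^2\|B\|^2}{2\nu},\quad [w]^2\le\frac{\delta^2\cD_0}{8\nu}.
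\end{equation}
Pairing $\nu B''=\lambda B+(vB)'-bw'$ with $B$ and taking imaginary parts, we obtain
\begin{equation}\label{freq}
\tau\le\frac1{2\nu}+\frac b{4\sqrt\nu}.
\end{equation}

We need two variants of \eqref{E0}. First, add to it the derivative of $\frac12(1-v)(v_+-v)|W|^2$. This replaces the coefficient $v$ of $|v'||W|^2$ by $\frac12(1+v_+)$. It also adds $-(1-v)(1-v_+/v)\Re w\bar W$, which is at most $\frac43|v'||w||W|$ in modulus by \eqref{vb}. Integration gives
\begin{equation}\label{hardy}
\cD_0+\tfrac12(1+v_+)[W]^2+\tfrac12[A]^2\le b[W][A]+\tfrac73[w][W].
\end{equation}
Second, for $s=1/(v+\eps)$ with $\eps>0$,
\begin{align*}
(sE_0)'={}&s(|w|^2+\nu|B|^2)\\
&+|v'|s^2\Big(\Re(\nu B\bar A-\eps w\bar W-b\eps W\bar A)+(\tfrac12v^2+\eps v)|W|^2+\tfrac\eps2|A|^2\Big).
\end{align*}
Wherever $\eps\le v^2$, Young's inequality yields
\begin{equation}\label{sE}
(sE_0)'\ge\tfrac12s|w|^2+\nu s\Big(1-\frac{\nu|v'|s}\eps\Big)|B|^2+|v'|s^2\big(\tfrac12v^2-b^2\eps\big)|W|^2 .
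\end{equation}

\subsection{The explicit criteria}

\begin{proof}[Proof of Theorem \ref{expl}]
We first exclude eigenvalues $i\tau$.

\emph{Condition (i).} By \eqref{hardy} and \eqref{smooth},
\[
\cD_0+\tfrac12(1+v_+-b^2)[W]^2\le\frac{7\delta}{3\sqrt{8\nu}}\,\cD_0^{1/2}[W].
\]
Under (i) this forces $\cD_0=0$.

\emph{Condition (ii), first case.} Put $F=\lambda W$ and $G=\lambda A$. Normalize $[B]=1$, so that $\cD_1=\frac12$, and define $k>0$ by $k^4=2\tau^2\cD_0$. The function $\Sigma=\frac12(v|F|^2+|G|^2)$ satisfies
\[
\Sigma'=\tfrac12v'|F|^2+j,\qquad j=\Re\big(\lambda(w\bar w'+\nu B\bar B')\big),\qquad \int|j|\le\tfrac12k^2 .
\]
Integrating $\Sigma'$ and $(v\Sigma)'$ gives $[F]\le k$ and $[G]\le k$. Now integrate $\tau^2E_0'$ and use $|v'|\le\frac34$:
\[
\tfrac12k^4\le b[F][G]-\tfrac12[G]^2+\tau[w][F]\le(b-\tfrac12)k^2+\sqrt{3/8}\,k^3 .
\]
For $b\ge8$ this implies $k\le0.57b$. Next, integrating $(vE_1)'$ gives $\int|v'|(E_1+\frac12v|B|^2)\ge0$. Since
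\[
2E_1=|w'|^2-|F-bB|^2+2\Re G\bar B+v|B|^2,
\]
we obtain $(b-k)^2\le[F-bB]^2\le\frac38+2k+2$. Hence $(0.43b)^2\le1.14b+2.375$, which is false for $b\ge8$.

\emph{Condition (ii), second case.} With $\vartheta=2\sqrt\nu/(1+\nu)$, the hypothesis reads $\vartheta b-1\ge3\nu/(2+4\nu)$. Minimizing over $B'$ and using \eqref{vb}, we get
\[
(E_1-\vartheta H)'\ge|v'|\Big(\frac{4(1+v+2\nu)}{3(1+\nu)^2}|w'|^2-\vartheta|w'||B|+\frac{\vartheta b-1}2|B|^2\Big).
\]
The form in parentheses is positive definite, while the left side has integral zero. So $B\equiv0$.

\emph{Condition (iii).} We may now assume $b\le8$. Taking $\eps=v_+^2/128$ in \eqref{sE} gives
\[
\int s|B|^2\le\frac\nu\eps\int|v'|s^2|B|^2 .
\]
If $\nu\le v_+^3/96$, then $\nu|v'|s/\eps<1$, a contradiction. In general, \eqref{smooth} and $(v_++\eps)^2\ge v_+^2(1+\eps)$ give $v_+^4\le64\delta^2$. This is false for $v_+\ge9/10$.

Conditions (i) and (iii) persist as $b$ decreases, so they imply stability by Lemma \ref{homot} and Theorem \ref{fast}. Condition (ii) does not involve $v_+$, which we may move to $9/10$.
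\end{proof}

\section{The small-$\sigma\mu_0$ limit}\label{s:large}

In this section and the next we argue along sequences of parameters and eigenfunctions. The positive constants $c,C$ do not depend on the member of the sequence.

\begin{proposition}\label{bignu}
There is no sequence of eigenvalues $i\tau$, $\tau>0$, with $\nu\to\infty$.
\end{proposition}

\begin{proof}
Suppose there is one. By Theorem \ref{expl} we may assume $v_+<9/10$ and $\frac12\le b\le8$.

\emph{Step 1: $\nu\tau\le C$.} By \eqref{hardy} and \eqref{smooth},
\[
\cD_0+[W]^2\le C[A]^2\le C\|A\|\|B\|,
\]
so $\nu\|B\|\le C\|A\|$. From $bB'=\lambda\rho w+w'-w''$ we have $\Re\int B'\bar w\ge0$. Pairing the last equation of \eqref{ev} with $w$ therefore gives $b\|w\|\le\tau\|A\|+\|B\|$. The second equation then gives $\tau\|W\|\le C(\tau\|A\|+\|B\|)$.

Pair the last equation with $A$, use $\int w\bar A=-\int W(v\bar B+v'\bar A)$, and take imaginary parts:
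\[
\tau\|A\|^2\le\|A\|\|B\|+b\|W\|\|B\|+b[W][A]\le C\|A\|\|B\|+C\|B\|^2/\tau .
\]
Thus $\tau\|A\|\le C\|B\|$, and $\nu\tau\le C$. Pass to a subsequence on which $b$ converges and $\nu\lambda\to T\in i\mathbb R$.

\emph{Step 2: the layer is thin.} Place the origin where $v=(1+v_+)/2$. By \eqref{vb},
\begin{equation}\label{tails}
1-v\le\rho-1\le C|v'|\quad(y\le0),\qquad v-v_+\le1-v_+/v\le C|v'|\quad(y\ge0).
\end{equation}
Hence $\int|y||v'|\le C$, and $[g]\le|g(0)|+C\|g'\|$ for every $g$. As $\cD_1=\frac12[B]^2$, it follows that $[B]+\|w'\|+\|B'\|\le C|B(0)|$. Integrating $w=w'-\lambda W+bB$ over $[-1,0]$ bounds $w(0)$, and we obtain
\begin{equation}\label{Nb}
|w(0)|+[w]+[B]\le C\cN,\qquad \cN:=|B(0)|+\tau|W(0)|.
\end{equation}
In particular $\cN>0$.

\emph{Step 3: the downstream relation.} Divided by $\nu v_0$, the polynomial in \eqref{char} is
\[
(\kappa^2-\kappa-\lambda/v_0)\big(\kappa^2-(v_0\kappa+\lambda)/\nu\big)-b^2\kappa^2/\nu .
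\]
By Rouch\'e's theorem its roots are within $o(1)$ of those of $\kappa^2(\kappa^2-\kappa-\lambda/v_0)$, uniformly in $v_0\le1$. One of the latter has real part at least $1$, and the others lie in the closed third quadrant. By Lemma \ref{roots}(i), exactly one unstable root tends to zero. Call it $\kappa_+$ for $v_0=v_+$ and $\kappa_-$ for $v_0=1$, with corresponding $X_\pm$.

For $\kappa_+$ we have $f=(1+o(1))bv_+/(X_++v_+)$, so $|f|\le C$ and $|fX_+|\le Cv_+$. Multiply \eqref{test} by $e^{-\kappa_+y}$ and integrate over $y\ge0$. By \eqref{tails} and \eqref{Nb},
\begin{equation}\label{right}
\nu B+X_+A+fX_+W=O(\cN)\quad\text{at }y=0 .
\end{equation}

\emph{Step 4: the upstream relations.} For $v_0=1$, \eqref{char} reads $(X^2+X-\lambda)(X^2+X-\nu\lambda)=b^2X^2$. The root with $\kappa\to1$ has $X\to0$. For the other three, $\kappa\to0$, and the numbers $Y=X+1$ converge to the roots of
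\[
Y^3-Y^2-(T+b^2)Y+b^2=0 .
\]
For imaginary $T$ this cubic has no root on the imaginary axis. So, as for $T=0$, exactly one root has $\Re Y<0$. That root is not the limit of $X_-+1$. Therefore the two stable roots have distinct limits $X\ne-1$, and the corresponding functionals $fXW+XA+\nu B$ of $(W,A,\nu B)$ have finite, independent limits.

Integrating \eqref{test} against $e^{-\kappa y}$ over $y\le0$ shows that both functionals are $O(\cN)$ at $y=0$. They are $O(|\kappa_-|)$ on the bounded vector
\[
(z,1,\nu\kappa_-),\qquad z=\frac b{X_-+1-\kappa_-},\qquad \nu\kappa_-=X_-+1-bz,
\]
because for stable $\kappa$ the functional $\ell_\kappa$ annihilates the eigenvector \eqref{evec} of $\kappa_-$. Hence, at $y=0$,
\[
|W-zA|+\nu|B-\kappa_-A|\le C(\cN+|\kappa_-A|).
\]
Since $\tau=|\kappa_-X_-|\le C|\kappa_-|$, this implies $\cN\le C|\kappa_-A(0)|$. Now \eqref{right} becomes
\[
\nu\kappa_-+X_++fX_+z=O(|\kappa_-|).
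\]
The arguments of $\nu\kappa_-$, $X_+$, and $fX_+$ lie within $o(1)$ of $[0,\pi/2]$, and $-\pi/2+c\le\arg z\le o(1)$. So the three terms lie in a fixed sector of opening less than $\pi$. Their sum has modulus at least $c\nu|\kappa_-|$, a contradiction.
\end{proof}

\section{The strong shock limit}\label{s:strong}

\begin{proposition}\label{smallnu}
There is no sequence of eigenvalues $i\tau$, $\tau>0$, with $\min(b,\nu)\to0$.
\end{proposition}

Suppose there is one. By Theorems \ref{fast} and \ref{expl}, Proposition \ref{bignu}, and \eqref{freq},
\begin{equation}\label{poly}
v_+<b^2<64,\qquad v_+^3/96<\nu\le C,\qquad \nu\tau\le C .
\end{equation}
In particular $v_+\to0$. After passing to a subsequence, we are in one of two cases:
\[
\text{(A)}\quad b\to0;\qquad\qquad\text{(B)}\quad b\ge c\ \text{ and }\ \nu\to0 .
\]

Place the origin where $v=v_++v_+^N$, for a large fixed $N$ chosen below. Let $y_*<0$ be the point where $v=\frac12$, and put $x=\int_{y_*}^y\rho$ and $L=x(0)$. For $y\ge y_*$, \eqref{vb} gives $\frac38(v-v_+)\le-dv/dx\le v$. Therefore
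\begin{equation}\label{geom}
\tfrac12e^{-x}\le v\le2e^{-cx}\ \text{ on }[y_*,0],\qquad |y_*|\le C,\qquad L\asymp\log(1/v_+),
\end{equation}
and $v-v_+\le v_+^Ne^{-y}$ for $y\ge0$. In the variables $a=bA$ and $Z=w+a$, with $\Lambda=\lambda+b^2$, system \eqref{ev} is
\begin{equation}\label{Za}
W'=\rho w,\qquad Z'=\lambda W+w,\qquad \nu a''-va'=\Lambda a-b^2Z .
\end{equation}

\subsection{The limiting subspace at $+\infty$}

Put $\chi=\min(1,\sqrt{v_+/\nu})$.

\begin{lemma}\label{bc}
There are $\Gamma_1,\Gamma_2$ in the closed first quadrant and a number $\theta$, with $|1-\theta|\le1$ and $|\Gamma_1|\le C\sqrt{v_+}(\sqrt\tau+\chi)$, such that at $y=0$
\begin{align}
|Z-(1-\theta)a+\Gamma_1W|&\le v_+^3(|W|+|a|),\label{bc1}\\
|\nu a'+\Gamma_2a|&\le C\sqrt{\nu v_+}\,\chi\,(|W|+|a|).\label{bc2}
\end{align}
In case (B), moreover, $|1-\theta|\le2/\sqrt5$ if $v_+\ge\nu$, and $\Re\Gamma_2\ge c\sqrt\nu(\sqrt\tau+\chi)$ if $v_+\le\nu$.
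\end{lemma}

\begin{proof}
Factor the polynomial \eqref{char} at $v_0=v_+$ as $\nu v_+(\kappa^2-t\kappa+d)(\kappa^2+t_s\kappa+d_s)$, where the first quadratic carries the unstable roots. Put $r=\lambda/(\nu d)$. By Lemma \ref{roots}(i), $t_s$ is in the open first quadrant and $\Re r>0$. Comparing coefficients gives $d_s=\lambda r/v_+$, $t=t_s+1+v_+/\nu$, and
\begin{gather}
t_s\Big(\frac1r-\frac{\nu r}{v_+}\Big)=2+\Big(1+\frac\nu{v_+}\Big)r,\label{r1}\\
\nu tt_s=b^2-v_++\lambda\Omega,\qquad \Omega:=\Big(1+\frac1r\Big)\Big(1+\frac{\nu r}{v_+}\Big).\label{r2}
\end{gather}
If $\Im r\le0$, the left side of \eqref{r1} has argument in $(0,3\pi/2)$ and the right side has argument in $(-\pi/2,0]$, which is impossible. So $r$ is in the open first quadrant. Then \eqref{r1} gives $\Re(1/r-\nu r/v_+)>0$, that is, $|r|^2<v_+/\nu$. It follows that $\Omega$ is in the fourth quadrant, with $\Re\Omega\ge1+\nu/v_+$.

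Define
\begin{gather*}
\theta=\frac r{1+r},\qquad \tilde\theta=\frac{\nu r}{v_++\nu r},\qquad
\Gamma_1=\tilde\theta v_+(t-1),\qquad \Gamma_2=\theta(\nu t-v_+),\\
\ell_1=w+\Gamma_1W+b\theta A,\qquad \ell_2=\nu B+bv_+\tilde\theta W+\Gamma_2A .
\end{gather*}
Then $|1-\theta|\le1$ and $v_+|\tilde\theta|\le\sqrt{\nu v_+}\,\chi$. For either unstable root, the relation $t-\kappa=d/\kappa$ gives $\ell_\kappa=f\ell_1+\ell_2$. Thus $\ell=(\ell_1,\ell_2)$ satisfies
\begin{equation}\label{ell}
\ell'=\mathcal K\ell+(\rho-1/v_+)\,w\,(\Gamma_1,bv_+\tilde\theta)+\big(0,(v-v_+)B\big),
\end{equation}
where the eigenvalues of the constant matrix $\mathcal K$ are the unstable roots. If these coincide, \eqref{ell} holds by continuity in $\tau$.

The entries of $\mathcal K$ are read off from the coefficients of $w$ and $B$. By \eqref{poly}, they and all other coefficients are bounded by $v_+^{-C}$, where here $C$ is independent of $N$. Triangularizing $\mathcal K$ gives $|e^{-\mathcal Ky}|\le1+|\mathcal K|y$ for $y\ge0$. Since $\int_0^\infty|v'|(1+y)\le2v_+^N$, integration of \eqref{E1} over $y\ge0$ gives, for large $N$,
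\[
|w(y)|+|B(y)|\le v_+^{-C}(1+\sqrt y)\,|(W,w,A,B)(0)| .
\]
Integrating \eqref{ell} from $+\infty$, we get $|\ell(0)|\le v_+^{N-C}|(W,w,A,B)(0)|$. Express $w,B$ through $\ell,W,A$ and fix $N$ large. This proves \eqref{bc1} and \eqref{bc2}.

The plane $\ell=0$ is invariant for the frozen system. Comparing on it the coefficients of $W$ in $w'$, and of $A$ in $B'$, gives
\[
\Gamma_1(\Gamma_1+v_+)=v_+\omega,\qquad \Gamma_2(\Gamma_2+v_+)=\nu\omega,\qquad \omega:=\lambda+b^2/\Omega .
\]
Here $\omega$ is in the first quadrant and $|\omega|\le\tau+b^2\chi^2$. Each $\Gamma_j$ is a product of two numbers in the open first quadrant, so $\Im\Gamma_j>0$. Hence, with principal square roots,
\[
\Gamma_1=\sqrt{v_+^2/4+v_+\omega}-v_+/2,\qquad \Gamma_2=\sqrt{v_+^2/4+\nu\omega}-v_+/2 .
\]
Both lie in the first quadrant, and $|\Gamma_1|^2\le v_+|\omega|$.

In case (B) we have $|r|\ge\chi^2/2$. Otherwise \eqref{r1} gives $|t_s|\le2$, so that $\nu tt_s\to0$, whereas \eqref{r2} gives $\Re(\nu tt_s)\ge b^2-v_+$. If $v_+\ge\nu$, it follows that $|1+r|^2\ge5/4$. If $v_+\le\nu$, it follows that $|\Omega|\le5\nu/v_+$, so $|\omega|\ge c(\tau+\chi^2)$. Then $\nu|\omega|\ge cv_+$, and $\Re\Gamma_2\ge\sqrt{\nu|\omega|/2}-v_+/2\ge c\sqrt{\nu|\omega|}$.
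\end{proof}

\subsection{High-frequency bounds}

\begin{lemma}\label{hf}
The sequence $\tau$ is bounded.
\end{lemma}

\begin{proof}
Suppose $\tau\to\infty$, and normalize $\sup_{y\le0}|a|=1$. We first bound $Z$, and then show that $a\to0$.

Let $x_1=\min(L,R\log\tau)$ with $R$ large and fixed, and let $y_1$ be the corresponding point. Put $q=\Re Z\bar W+\Im Z\bar W$. For a weight $g=e^{-|y-\xi|}$, \eqref{Za} gives
\[
(gq)'\ge g\big(\tfrac12\tau|W|^2+\tfrac12\rho|w|^2-C\rho|a|^2\big).
\]
Therefore $J:=\sup_{\xi\le y_1}\int_{-\infty}^{y_1}g(\tau|W|^2+\rho|w|^2)$ satisfies
\[
J\le Cx_1+2\max(q(y_1),0),\qquad |W(y_1)|^2\le Cx_1J ,
\]
the second inequality coming from $W'=\rho w$.

If $x_1=L$, then \eqref{bc1} and the location of $\Gamma_1$ give $q\le C|W|+Cv_+^3|W|^2$ at $y_1$. If $x_1<L$, let $m=\sup_{[y_1,0]}|Z|$. On $[y_1,0]$ we have $|W|\le|W(y_1)|+(m+1)x$. For $R$ large, \eqref{geom} then shows that
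\[
\int_{y_1}^0|Z'|+(|\Gamma_1|+v_+^3)|W(0)|\le\tau^{-1}\big(|W(y_1)|+m+1\big).
\]
By \eqref{bc1}, $m\le3+2|W(y_1)|/\tau$, so $q\le C|W|+C|W|^2/\tau$ at $y_1$. In both cases $J\le Cx_1$. It follows that $|W(0)|\le CL$ and
\begin{equation}\label{Zb}
|Z(y)|+\int_{y-1}^y|Z'|\le C\sqrt{\tau\log\tau}\qquad(y\le0).
\end{equation}

Consider the Riccati equation $\nu\varpi'=\nu\Lambda+v\varpi-\varpi^2$. For large $C_0$ the compact set
\[
0\le\Im\varpi\le3\Re\varpi,\qquad \Re\varpi+\Im\varpi\ge\sqrt{\nu\tau},\qquad |\varpi|\le C_0
\]
is forward invariant. Indeed, $\Im\varpi'=\tau$ on the real axis. On the other ray, $\nu(\arg\varpi)'\le2\Re\varpi-\Im\varpi<0$, since $|\varpi|^2\ge\nu\tau/2$. On the segment we use $\Re\varpi^2+\Im\varpi^2\le\nu\tau$, and on the arc we use $\nu|\Lambda|\le C$. Taking a limit of solutions started farther and farther to the left, we obtain one that stays in this set on $(-\infty,0]$.

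The function $\hat a=a-\nu a'/\varpi$ satisfies
\[
\big(\hat a-b^2Z/\Lambda\big)'=-\frac\Lambda\varpi\big(\hat a-b^2Z/\Lambda\big)-\frac{b^2}\Lambda Z' .
\]
Since $\Re(\Lambda/\varpi)\ge cb^2$, \eqref{Zb} gives $\sup|\hat a|\le C\sqrt{\log\tau/\tau}\to0$. At $y=0$,
\[
(\varpi+\Gamma_2)a=\varpi\hat a+(\nu a'+\Gamma_2a),\qquad |\varpi+\Gamma_2|\ge|\varpi|\ge\sqrt{\nu\tau/2},
\]
so $a(0)\to0$ by \eqref{bc2}. Solving $\nu a'=\varpi(a-\hat a)$ backward from $0$ gives $\sup|a|\le|a(0)|+4\sup|\hat a|\to0$, a contradiction.
\end{proof}

\subsection{Bounds on the eigenfunction}

By \eqref{Za} and Kato's inequality, we have in the sense of distributions
\begin{equation}\label{kato}
|Z|'\ge|Z|-|a|-\tau|W|,\qquad \nu|a|''-v|a|'\ge b^2(|a|-|Z|).
\end{equation}
Let $y_2$ minimize $|a|$ on $[y_*-1,y_*]$, write $x_+=\max(x,0)$, and put
\[
M=\sup_{[y_2,0]}\Big(|Z|+|a|+\frac{|W|}{1+x_+}\Big),\qquad \beta=b^2-1,\qquad \beta_1=\max(\beta,\beta/2).
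\]

\begin{lemma}\label{left}
We have $M\le C|a(0)|$. In case (A), $a(y_2)=o(M)$. In case (B), for $y\le y_*$,
\begin{equation}\label{grow}
|W(y)|^2+\int_{y-1}^y|a|^2\le Ce^{\beta_1(y_*-y)}\big(|W(y_*)|^2+\nu M^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $M=1$. Together with the last two assertions we prove that, for each fixed $R\ge1$,
\begin{equation}\label{loc}
\int_{\{x\le R\}}|w|^2dy+\int_{\{0\le x\le1\}}|W|^2dy\le C\sup_{R\le x\le R+1}|ZW|+o(1),
\end{equation}
with $C$ independent of $R$.

\emph{Case (A).} Let $g=e^{-\eps y}$ with $\eps$ small and fixed. By Lemma \ref{roots}(ii), the weighted boundary terms below vanish at $-\infty$. From \eqref{Za},
\begin{align*}
\big(g(\nu\Re a'\bar a-\tfrac12v|a|^2)\big)'&\ge g\big((\tfrac12|v'|+\tfrac\eps2v-\tfrac14\eps^2\nu)|a|^2-b^2|w||a|\big),\\
\big(g(\Re Z\bar W-\tfrac12v|W|^2)\big)'&\ge g\big(\tfrac14\rho|w|^2+\tfrac\eps4v|W|^2-C\rho|a|^2\big).
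\end{align*}
In the first line the coefficient of $|a|^2$ is at least $c$ where $v\ge2v_+$, by \eqref{vb}. The rest of $(-\infty,0]$ has length at most $2v_+L=o(1)$. By \eqref{bc2}, the boundary term at $0$ is at most $o(1)$. Hence
\[
\int_{-\infty}^0g|a|^2\le Cb^4\int_{-\infty}^0g|w|^2+o(1).
\]
The second line, integrated up to $y_*$, gives $\int_{-\infty}^0g|w|^2\le C+C\int_{-\infty}^0g|a|^2$. So $\int_{-\infty}^0g|a|^2\to0$, and $a(y_2)\to0$. Integrating the second line up to $x=R$ gives \eqref{loc}.

\emph{Case (B).} Take $\eps=\sqrt\nu$ in \eqref{sE}. On the half-line where $v\ge16\nu^{1/4}$, which eventually contains $\{x\le R+1\}$, we get
\[
\tfrac1{16}\int_{-\infty}^y(|w|^2+|v'||W|^2)\le sE_0\le|ZW|+\tfrac12\nu s(|A|^2)' .
\]
Averaging over $\{R\le x\le R+1\}$, and integrating the last term by parts, gives \eqref{loc}.

For $I=v^2|W|^2+\nu|A|^2$, the inequality $E_0\ge0$ reads
\[
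I'\ge2vv'|W|^2+v(v-b^2)|W|^2+v|A-bW|^2 .
\]
On $y\le y_*$ we have $\rho-1\le C|v'|$ and $v^2|W|^2\le I\le2v^2|W|^2+2\nu|A-bW|^2$. Therefore
\[
I'\ge-(\beta_1+C|v'|)I+\tfrac14|A-bW|^2,
\]
and \eqref{grow} follows by integration.

\emph{The first assertion.} Suppose $a(0)\to0$ along a subsequence. Then $Z(0)\to0$ by \eqref{bc1}. Since $|Z'|\le C(1+x_+)$ on $[y_2,0]$, \eqref{geom} gives $|Z|\le o(1)+Ce^{-cx/2}$ for $x\ge0$. Taking $R$ arbitrarily large in \eqref{loc}, we see that its left side tends to zero for every fixed $R$.

Thus $W\to0$ uniformly on each set $\{y\ge y_2,\ x\le R\}$. Hence $Z'\to0$ in $L^1(y_2,0)$, and $Z\to0$ uniformly on $[y_2,0]$. Also $a(y_2)\to0$ in both cases. By \eqref{kato}, $|a|\le|Z|$ at a positive interior maximum of $|a|$. So $a$, then $w$, and then $W/(1+x_+)$ tend uniformly to zero on $[y_2,0]$. This contradicts $M=1$.
\end{proof}

\subsection{The comparison argument}

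\begin{proof}[Proof of Proposition \ref{smallnu}]
For a point $y_0\le y_*$ to be chosen, solve
\[
\phi'+\phi=b^2\psi,\qquad \nu\psi'+v\psi=1+\phi,\qquad \phi(y_0)=\psi(y_0)=0 .
\]
This system is cooperative, and so is its derivative, which has the source $-v'\psi$. Hence $\phi$ and $\psi$ are nonnegative and nondecreasing on $[y_0,0]$. In particular $v\psi\le1+\phi$.

Write $\phi_0,\psi_0$ for the values at $y=0$. The part of $[y_*,0]$ where $v<\min(\sqrt\nu,\frac12)$ has length at most $\sqrt\nu L$. Using $v\psi\le1+\phi$ before that part and $\nu\psi'\le1+\phi$ on it, we find
\[
\sqrt\nu\,\psi_0\le CL(1+\phi_0).
\]
By \eqref{kato},
\[
\big(\phi(|Z|-|a|)+\nu\psi|a|'-|a|\big)'\ge-\tau\phi|W| .
\]
Integrate over $[y_0,0]$, normalize $M=1$, and apply Lemmas \ref{bc} and \ref{left}. This gives
\begin{equation}\label{key}
\begin{aligned}
c\big(1+\phi_0(1-|1-\theta|)+\psi_0\Re\Gamma_2\big)\le{}&|a(y_0)|+\tau\int_{y_0}^0\phi|W|\\
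&+C\sqrt{v_+}L^2(\sqrt\tau+\chi)(1+\phi_0).
\end{aligned}
\end{equation}

\emph{Case (A).} Take $y_0=y_2$. From $\phi'\le b^2\rho(1+\phi)$ we get $1+\phi\le e^{b^2(2+x)}$. By \eqref{geom}, the integral in \eqref{key} tends to zero by dominated convergence, and $1+\phi_0\le Cv_+^{-1/4}$. The right side of \eqref{key} thus tends to zero, a contradiction.

\emph{Case (B).} The left side of \eqref{key} is at least $c(\sqrt\tau+\chi)\phi_0$. For $v_+\ge\nu$ this follows from Lemmas \ref{bc} and \ref{hf}. For $v_+\le\nu$ we need in addition $\phi_0\le C\sqrt\nu\,\psi_0$. To see this, note that $v\le2\sqrt\nu$ and $\phi\ge\phi_0-64\sqrt\nu\,\psi_0$ on $[-\sqrt\nu,0]$, and integrate the equation for $\psi$ over that interval.

We show that the right side is of smaller order. The function $\Theta=\phi+\nu b^2\rho\psi$ satisfies
\begin{equation}\label{Theta}
\Theta'\ge b^2\rho+(b^2\rho-1)\phi,\qquad \phi\le\Theta\le\phi+64\nu\rho^2(1+\phi).
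\end{equation}
By \eqref{geom}, $v\le b^2/2$ for $x\ge C$. So $d\Theta/dx\ge\frac14b^2(1+\Theta)$ holds eventually on every fixed interval $C\le x\le R$. Since $\phi$ is nondecreasing,
\begin{equation}\label{ratio}
(1+\phi)/\phi_0\to0\quad\text{at each fixed }x\ge0 .
\end{equation}
Dominated convergence now gives $\int_{y_*}^0\phi|W|=o(\phi_0)$.

By \eqref{grow} we can choose $y_0=y_*-h$, with $\tau^{-1/2}\le h\le\tau^{-1/2}+1$, so that $|a(y_0)|\le Ce^{\beta_1h/2}$. On $[y_0,y_*]$, \eqref{Theta} gives $\Theta'\ge c+\beta_2\Theta$, where $\beta_2=\min(\beta,\frac34\beta)$. Hence
\[
\Theta(y_*)\ge c\int_0^he^{\beta_2\xi}\,d\xi\ge c\,h\,e^{\beta_1h/2};
\]
for the last step, restrict to $\xi\ge2h/3$ if $\beta\ge0$ and to $\xi\le h/4$ if $\beta<0$.

Moreover $\phi|W|\le C\Theta(y_*)$ on $[y_0,y_*]$. For $\beta\ge0$ this follows from \eqref{grow} and $\Theta'\ge\frac34\beta\Theta$. For $\beta<0$ it follows from \eqref{grow} and the monotonicity of $\phi$. By \eqref{Theta} and \eqref{ratio},
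\[
|a(y_0)|+\tau\int_{y_0}^{y_*}\phi|W|\le C(h^{-1}+\tau h)\,\Theta(y_*)=o(\sqrt\tau\,\phi_0).
\]
The right side of \eqref{key} is therefore $o\big((\sqrt\tau+\chi)\phi_0\big)$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{s:end}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{bignu} and \ref{smallnu}, there is a $K$, independent of $v_+$ and $\gamma$, such that no $i\tau$ with $\tau>0$ is an eigenvalue if $\nu>K$, $\nu<1/K$, or $b<1/K$. Each of these conditions persists as $b$ decreases. Stability follows from Lemma \ref{homot} and Theorem \ref{fast}. The case $b>8$ is contained in Theorem \ref{expl}.
\end{proof}

\appendix
\section{The gas-dynamical modes}\label{s:gas}

We recall in spectral form the effective velocity argument of He and Huang \cite{HH}, which builds on \cite{VY}. The integrated eigenvalue equations are
\[
\lambda V+V_x-U_x=0,\qquad \lambda U+U_x+p_v(v)V_x=\tfrac43\big(U_{xx}/v-v_xV_x/v^2\big).
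\]
With $Y=U-\frac43V_x/v$ they become
\[
\lambda V+V_x-Y_x=\tfrac43(V_x/v)_x,\qquad \lambda Y+Y_x+p_v(v)V_x=0 .
\]
The weight $m=-1/p_v(v)$ is positive and decreasing in $x$. Pairing the equations with $V$ and $mY$ gives
\[
\Re\lambda\int(|V|^2+m|Y|^2)\,dx+\int\big(\tfrac12|m_x||Y|^2+\tfrac43|V_x|^2/v\big)\,dx=0 .
\]
So there is no eigenvalue with $\Re\lambda\ge0$, $\lambda\ne0$. Nonvanishing at $\lambda=0$ amounts to transversality and the Lopatinski condition. These hold for every isentropic gas-dynamical shock; see \cite{HLZ} and the proof of \cite[Theorem 1.7]{BHZ}.

\end{document}
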